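\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sW}{\mathscr W}
\newcommand{\sQ}{\mathscr Q}
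\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\nrat}{nrat}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}

\title[Inversion of adjunction over a singular base]{Inversion of adjunction for rational and Du~Bois pairs over a singular base, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14B07, 14D06, 14F18, 14J17}
\keywords{Du Bois singularities, rational singularities, inversion of adjunction, fiber powers, multiplier modules}

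\begin{abstract}
We strengthen the Kov\'acs--Schwede inversion of adjunction for rational and Du~Bois pairs to an equivalence, valid over a singular base. For a flat family of Du~Bois pairs with normal total space, and with no rationality assumption on the generic fiber, we show that the failure of rationality consists of a part pulled back from the base and a part flat over the base. Conversely, a fiber that is not Du~Bois is detected by every sufficiently high fiber power. In the non-pair setting we obtain the following. All fiber powers of a surjective morphism of normal varieties have rational singularities if and only if the morphism is flat, the base and the generic fiber have rational singularities, and every closed fiber is Du~Bois.
\end{abstract}

\maketitle

\section{Introduction}

Varieties with rational singularities usually degenerate to varieties with worse ones. The limits that occur in moduli theory are, however, Du~Bois \cite{KK10,Kol13}. Inversion of adjunction asks what such a fiber says about the total space of the family.

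Elkik proved that a flat family over a smooth base has rational singularities along any fiber with rational singularities \cite{Elk78}. Extending \cite[Theorem 5.1]{Sch07}, Kov\'acs and Schwede showed that a Du~Bois fiber is enough if the rest of the family is rational. They proved this for pairs in flat projective families over a smooth base \cite[Theorem E]{KS16b}, and conjectured the local statement for a Cartier divisor. Ma, Schwede and Shimomoto proved that conjecture \cite[Corollary 3.10]{MSS17}, and Park gave another proof in the non-pair setting \cite{Par23}. More recent work treats higher Du~Bois and higher rational singularities \cite{Che24,KW25,Nin26}. There too, inversion of adjunction concerns a Cartier divisor or a smooth base.

The theorem of Kov\'acs and Schwede, even in its local form, needs a smooth base, says nothing when the general fiber is not rational, and goes in one direction only. In this paper we remove all three limitations.

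A \emph{family} $f:(X,Z)\to B$ is a scheme $X$ with a closed subscheme $Z$, both flat over $B$. No properness is assumed. It is a \emph{Du~Bois family} if all its closed fibers are Du~Bois pairs. We write $(X^{(r)},Z^{(r)})$ for its $r$-th fiber power, where $Z^{(r)}$ is defined by the product of the $r$ pullbacks of the ideal of $Z$. We start with the Du~Bois property.

\begin{introthm}[Corollary \ref{cor.DBpowers}]\label{A}
Let $f:(X,Z)\to B$ be a family of schemes of finite type over $\bC$ such that $X\setminus Z\to B$ is surjective. Then $(X^{(r)},Z^{(r)})$ is Du~Bois for all $r$, or equivalently for infinitely many $r$, if and only if $B$ is Du~Bois and $f$ is a Du~Bois family.
\end{introthm}

Next we compute the multiplier modules of the total space, which are recalled in Definition~\ref{def.J}. The module $\sJ(\omega_X,D)$ is $\pi_*\omega_Y(D_Y)$ for a thrifty resolution $\pi$.

\begin{introthm}[Theorem \ref{thm.flat}]\label{B}
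Let $f:(X,D)\to B$ be a Du~Bois family, where $X$ and $B$ are normal varieties and $D$ is a reduced divisor. There is a subsheaf $\sW\subseteq\omega_{X/B}(D)$, determined by the generic fiber, such that $\sW$ and $\omega_{X/B}(D)/\sW$ are flat over $B$ and
\[
\sJ\big(\omega_X,D,(\fa\sO_X)^c\big)=\sW\otimes_{\sO_B}\sJ(\omega_B,\fa^c)
\]
for every nonzero ideal $\fa\subseteq\sO_B$ and every real number $c\geq0$.
\end{introthm}

This gives inversion of adjunction with no rationality assumption at all. We write $\nrat$ for the non-rational locus and $X_{\gen}$ for the generic fiber.

\begin{introthm}[Theorem \ref{thm.locus}]\label{C}
In the situation of Theorem \ref{B},
\[
\nrat(X,D)=f^{-1}\big(\nrat(B)\big)\ \cup\ \overline{\nrat(X,D)\cap X_{\gen}},
\]
and the second set on the right is the support of a coherent sheaf that is flat over $B$.
\end{introthm}

Together these results give our main theorem.

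\begin{introthm}[Theorem \ref{thm.main}]\label{D}
Let $f:(X,D)\to B$ be a surjective family, where $X$ and $B$ are normal varieties and $D$ is a reduced divisor. Then $(X^{(r)},D^{(r)})$ is a rational pair for every $r\geq1$ if and only if $B$ has rational singularities, $(X,D)$ is rational along $X_{\gen}$, and every closed fiber is a Du~Bois pair.
\end{introthm}

When $D=0$, even flatness can be moved from the hypotheses into the equivalence.

\begin{introthm}[Corollary \ref{cor.main}]\label{E}
Let $f:X\to B$ be a surjective morphism of normal varieties. Then every fiber power $X\times_B\dots\times_BX$ has rational singularities if and only if $f$ is flat, $B$ and $X_{\gen}$ have rational singularities, and every closed fiber is Du~Bois.
\end{introthm}

The ``if'' parts of Theorems \ref{A}, \ref{D} and \ref{E} are the easy ones, since they essentially reduce to \cite{KS16b,MSS17} by resolving the base. The main new points are the converse implications and Theorem~\ref{B}. The converse comes from a nilpotence theorem for local cohomology classes in the $h$-topology. For Theorem~\ref{B} we prove flatness over a resolution of $B$, and observe that the subsheaves induced on a fixed fiber come from mixed Hodge submodules. There are only countably many of these, so they cannot move, and this allows us to descend to $B$.

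There are several related results. Fiber powers of weakly semistable and of stable families are known to have mild singularities \cite{AK00}, \cite[Proposition 4.4]{AT16}. For a Cartier divisor $H$, Schwede and Takagi related the Du~Bois property of $H$ to the rationality of $(X,(1-\epsilon)H)$ \cite[Theorems 4.16 and 4.17]{ST08}. This is the closest earlier converse that we know. Koll\'ar and Kov\'acs proved that the cohomology sheaves of the relative dualizing complex of a Du~Bois family are flat \cite{KK10,KK20}, and Theorem~\ref{B} adds the rationality defect to these sheaves. In positive characteristic, compare the ascent of $F$-rationality in \cite{Ene00} and the relative test ideals of \cite{PSZ18}.

We do not bound the number of fiber powers that must be tested in terms of the dimension; see Example~\ref{ex.Fermat} and Question~\ref{q.bound}.

\section{Definitions and basic properties}

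All schemes are separated and of finite type over $\bC$, apart from generic fibers and the local and valuation rings that appear in proofs. A variety is an integral scheme.

\subsection{Rational pairs}

We follow \cite[Section 2.5]{Kol13} and \cite[Section 2.1]{KS16b}. A \emph{reduced pair} $(X,D)$ is a normal scheme with a reduced divisor. Its \emph{strata} are the closures of the irreducible components of the intersections of components of $D$, taken in the locus where $(X,D)$ is snc. A resolution $\pi:Y\to X$ is \emph{thrifty} if the strict transform $D_Y$ is snc and
\begin{itemize}
\item[(T1)] $\pi$ is an isomorphism at the generic point of each stratum of $(Y,D_Y)$;
\item[(T2)] $\pi$ is an isomorphism over the generic point of each stratum of $(X,D)$.
\end{itemize}
The pair is \emph{rational} at the points where $\sO_X(-D)\to R\pi_*\sO_Y(-D_Y)$ is an isomorphism. The remaining points form the closed set $\nrat(X,D)$.

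\begin{definition}\label{def.J}
Let $c\geq0$, and let $\fb\subseteq\sO_X$ be an ideal whose zero set is nowhere dense and contains no stratum. We let $\sJ(\omega_X,D,\fb^c)\subseteq\omega_X(D)$ be the sheaf of rational top forms $\sigma$ such that
\[
\ord_E\sigma+1\ \geq\ c\ord_E\fb
\]
for every prime divisor $E$ over $X$, with strict inequality unless the center of $E$ is a stratum. We omit $D$ if $D=0$, and $\fb^c$ if $\fb=\sO_X$.
\end{definition}

\begin{lemma}\label{lem.J}
Let $\pi$ be a thrifty resolution such that $\fb\sO_Y=\sO_Y(-G)$ and $D_Y+G_{\red}$ is snc.
\begin{enumerate}
\item We have $\sJ(\omega_X,D,\fb^c)=\pi_*\omega_Y(D_Y-\lfloor cG\rfloor)$. The inclusion $\supseteq$ does not need \textup{(T2)}.
\item The pair $(X,D)$ is rational at $x$ if and only if $\sO_X(-D)$ is Cohen--Macaulay at $x$ and $\sJ(\omega_X,D)_x=\omega_X(D)_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
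For $\subseteq$ in (a), apply the definition to the divisors on $Y$ and use (T2). Conversely, if $\sigma$ is a section of the right side, then $\ord_E\sigma+1-c\ord_E\fb$ is at least the log discrepancy of $E$ with respect to $(Y,D_Y+\{cG\})$. That number is non-negative, and it is zero only if the center of $E$ on $Y$ is a stratum of $(Y,D_Y)$. Now use (T1). Part (b) follows from duality and the vanishing of $R^i\pi_*\omega_Y(D_Y)$ for $i>0$; see \cite[Theorem 2.5 and Proposition 2.7]{KS16b}.
\end{proof}

Projective resolutions as in the lemma exist. Take a log resolution that is an isomorphism over the snc locus, and then principalize $\fb$ by blowing up only over its zero set.

\subsection{Notation}

A \emph{pair} $(X,Z)$ is a scheme with a closed subscheme, neither necessarily reduced. The ideal of $Z$ is $\sI_Z$. In a family $(X,Z)\to B$, this ideal is flat over $B$ and commutes with base change. We write $(X_T,Z_T)$ for the base change along $T\to B$.

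The ideal of $Z^{(r)}\subseteq X^{(r)}$ is the external tensor power $\sI_Z^{\boxtimes r}$ over $B$. The sheaf $\sO_{Z^{(r)}}$ is filtered by external products of copies of $\sI_Z$, $\sO_Z$ and $\sO_X$, so $(X^{(r)},Z^{(r)})\to B$ is again a family. For a closed point $x\in X$ we put $x_r=(x,\dots,x)\in X^{(r)}$.

\subsection{Du Bois pairs}

The complex $\DB{X,Z}$ is defined by the triangle $\DB{X,Z}\to\DB{X}\to\DB{Z}\xrightarrow{+1}$. It depends only on the reduced schemes. The pair is \emph{Du~Bois} if $\sI_Z\to\DB{X,Z}$ is a quasi-isomorphism. Rational pairs are Du~Bois \cite[Corollary 6.25]{Kol13}. We use the injectivity theorem of \cite{KS16a,KS16b} in its non-reduced, Matlis dual form.

\begin{theorem}[{\cite[Lemma 3.2]{MSS17}}]\label{thm.inj}
For every pair $(X,Z)$, closed point $x$ and integer $i$, the map $H^i_x(\sI_Z)\to H^i_x(\DB{X,Z})$ is surjective.
\end{theorem}

Hence $(X,Z)$ is Du~Bois at $x$ exactly when all these maps are injective.

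We also need the $h$-topology on schemes of finite type over $X$. Let $\sO_h$ be the sheafification of the structure sheaf. Its derived pushforward to the Zariski site is $\DB{X}$ \cite{HJ14}. By \cite{GK15}, exactness of $h$-sheaves can be tested on the stalks at maps $\Spec V\to X$, where $V$ is a valuation ring with algebraically closed fraction field, and pushforward along a closed immersion is exact.

The stalk of $\sO_h$ is $V$. For $i:Z\hookrightarrow X$, the stalk of $i_*\sO_h$ is $V/\sqrt{\sI_ZV}$. So
\[
\sI^h_Z:=\ker(\sO_h\to i_*\sO_h)
\]
has stalk $\sqrt{\sI_ZV}$, and its derived pushforward to the Zariski site is $\DB{X,Z}$. For a second closed subscheme $k:H\hookrightarrow X$, one checks on stalks that the sequence
\begin{equation}\label{eq.hseq}
0\to\sI^h_{Z\cup H}\to\sI^h_Z\to k_*\sI^h_{Z\cap H\subseteq H}\to0
\end{equation}
is exact.

Suppose now that $X$ is generically reduced of pure dimension $m$. A rational $m$-form is \emph{logarithmic} if it has at most a simple pole along each divisor over $X$. Let $U\subseteq X$ be a dense smooth open set. Let $\pi:Y\to X_{\red}$ be a resolution that is an isomorphism over $U$, with $\Delta=Y\setminus\pi^{-1}U$ snc. Then $\pi_*\omega_Y(\Delta)$ is the sheaf of logarithmic forms that are regular on $U$. For $Z$ nowhere dense we put
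\[
\omega_X(Z)=h^{-m}\RHom(\sI_Z,\omega_X^\bullet)=\mathcal{H}om(\sI_Z,\omega_X).
\]
Its only associated points are the generic points of $X$, so it is a sheaf of rational $m$-forms.

\begin{lemma}\label{lem.log}
If moreover $(X,Z)$ is Du~Bois, then all sections of $\omega_X(Z)$ are logarithmic.
\end{lemma}

\begin{proof}
Choose $U$ disjoint from $Z$. The map $R\pi_*\sO_Y(-\Delta)\simeq\DB{X,X\setminus U}\to\DB{X,Z}\simeq\sI_Z$ is the identity over $U$. Its dual gives a map $\omega_X(Z)\to\pi_*\omega_Y(\Delta)$ that is the identity over $U$.
\end{proof}

\section{Families of Du Bois pairs}

This section adapts known arguments to non-reduced pairs and arbitrary bases. For reduced schemes, the first lemma is \cite[Theorem 4.2]{KS16b}.

\begin{lemma}\label{lem.Cartier}
Let $(X,Z)$ be a pair and $t$ a function that is a non-zero-divisor on $\sO_X$ and on $\sO_Z$. Let $H=(t=0)$. If $(H,Z\cap H)$ is Du~Bois at a closed point $x$, then so is $(X,Z)$.
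\end{lemma}

\begin{proof}
The sequence $0\to\sI_Z\xrightarrow{t}\sI_Z\to\sI_{Z\cap H\subseteq H}\to0$ maps to \eqref{eq.hseq}. The map on the left terms is the composite $\sI_Z\to\sI^h_Z\xrightarrow{t}\sI^h_{Z\cup H}$.

Suppose that $0\neq\xi\in H^{i+1}_x(\sI_Z)$ maps to zero in $H^{i+1}_x(\DB{X,Z})$. After multiplying by a power of $t$ we may assume that $t\xi=0$. Then $\xi$ is the boundary of some $\eta\in H^i_x(\sI_{Z\cap H\subseteq H})$. The image of $\eta$ in $H^i_x(\DB{H,Z\cap H})$ has zero boundary. So it lifts to $H^i_x(\DB{X,Z})$, and then to $H^i_x(\sI_Z)$ by Theorem~\ref{thm.inj}. As $(H,Z\cap H)$ is Du~Bois at $x$, this is a lift of $\eta$ itself. Hence $\xi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop.ascent}
Let $f:(X,Z)\to B$ be a family.
\begin{enumerate}
\item If the fiber through a closed point $x$ is Du~Bois at $x$, then $f$ is a Du~Bois family on a neighborhood of $x$.
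\item If $f$ is a Du~Bois family and $C\subseteq B$ is a closed subscheme, then
\[
\DB{X,Z\cup X_C}\simeq\sI_Z\otimes_{\sO_B}\DB{B,C}.
\]
In particular, if $(B,C)$ is Du~Bois, then the ideal $\sI_Z\cdot\sI_C$ defines a Du~Bois pair on $X$.
\item Fiber powers of Du~Bois families are Du~Bois families.
\end{enumerate}
\end{proposition}

\begin{proof}
If $B$ is smooth, we apply Lemma~\ref{lem.Cartier} successively to local coordinates on $B$. This shows that $(X,Z)$ is Du~Bois at every closed point at which the fiber is.

(a) We may assume that $B$ is reduced, and we use induction on $\dim B$. Let $B'\to B$ be a resolution. The pair $(X_{B'},Z_{B'})$ is Du~Bois at all points over $x$. Since $X_{B'}\to X$ is proper, we may shrink $X$ so that it is Du~Bois everywhere. By generic smoothness, a finite hyperresolution of this pair restricts to one of each fiber over a dense open subset of $B'$. So the fibers of $f$ over a dense open set $B^\circ\subseteq B$ are Du~Bois. If $f(x)\in B^\circ$ we are done. Otherwise we apply the inductive hypothesis over $B\setminus B^\circ$.

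(b) We may assume that $X$ and $B=\Spec R$ are affine. For $T\to B$ consider the natural map
\[
\alpha_T:\Gamma(X,\sI_Z)\otimes_R R\Gamma(T,\DB{T})\to R\Gamma(X_T,\DB{X_T,Z_T}).
\]
If $T$ is smooth, it is an isomorphism by the first paragraph and the flatness of $\sI_Z$. Both sides depend only on $T_{\red}$, and both have Mayer--Vietoris triangles for abstract blow-ups of $T$. By resolution and induction on $\dim T$, every $\alpha_T$ is an isomorphism. Now compare $\alpha_B$ and $\alpha_C$ using \eqref{eq.hseq}.

(c) Applied to a constant family, (b) says that a product of two Du~Bois pairs is Du~Bois.
\end{proof}

For a family put $\sK_f=\RHom(\sI_Z,\omega^\bullet_{X/B})$. The next result is due to Koll\'ar and Kov\'acs when $Z=\emptyset$ \cite{KK20}. For projective families over a smooth base, see \cite[Section 5]{KS16b}.

\begin{proposition}\label{prop.KK}
If $f$ is a Du~Bois family, then the sheaves $h^j(\sK_f)$ are flat over $B$ and commute with base change.
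\end{proposition}

\begin{proof}
Fix a closed point $x$ over $b$. Locally embed $X$ in $P=\bA^N_B$, with coordinates $y$ vanishing at $x$. Being flat over $B$, the sheaf $\sI_Z$ is perfect on $P$. So $\sK_f=\RHom_P(\sI_Z,\sO_P)[N]$ commutes with derived base change.

Let $A=\sO_{B,b}/\fm_b^l$. The \v{C}ech complex computing $R\Gamma_x(\sI_{Z_A})$ is a bounded complex of flat $A$-modules. By Theorem~\ref{thm.inj} for $(X_A,Z_A)$, the maps
\[
H^i_x(\sI_{Z_A})\to H^i_x(\sI_{Z_b})=H^i_x(\DB{X_b,Z_b})
\]
are surjective. Lifting bases gives a map to $R\Gamma_x(\sI_{Z_A})$ from a complex of free $A$-modules with zero differential. It is a quasi-isomorphism modulo $\fm_b$, hence a quasi-isomorphism. Since $R\Hom_A(R\Gamma_x\sO_{P_A},A)=A[[y]][N]$, adjunction gives
\[
\sK_{f_A}\otimes_{A[y]}A[[y]]\simeq R\Hom_A\big(R\Gamma_x(\sI_{Z_A}),A\big).
\]
The cohomology modules on the right are products of copies of $A$. Thus every $h^j(\sK_{f_A})_x$ is flat over $A$.

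Now use descending induction on $j$. If the cohomology sheaves of $\sK_f$ in degrees $>j$ are flat, then $h^j(\sK_f)$ commutes with base change. So $h^j(\sK_f)_x\otimes A$ is flat over $A$ for all $l$, and $h^j(\sK_f)$ is flat at $x$ by the local criterion.
\end{proof}

If the fibers have pure dimension $n$ and $Z$ is nowhere dense in each of them, we put $\omega_{X/B}(Z)=h^{-n}(\sK_f)$. The local description above gives $\RHom(\sI_Z,\omega_X^\bullet)\simeq\sK_f\otimes^L_{\sO_B}\omega_B^\bullet$. So for a Du~Bois family over a Cohen--Macaulay variety,
\begin{equation}\label{eq.omega}
\omega_X(Z)=\omega_{X/B}(Z)\otimes_{\sO_B}\omega_B.
\end{equation}

\section{A nilpotence theorem}

In this section we prove the converse of Proposition~\ref{prop.ascent}.

\begin{theorem}\label{thm.nil}
Let $f:(X,Z)\to B$ be a family, and let $x$ be a closed point at which the fiber is not Du~Bois. Then for all $r\gg0$ the pair $(X^{(r)},Z^{(r)})$ is not Du~Bois at $x_r$.
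\end{theorem}

We may assume that $X$ and $B=\Spec R$ are affine. Let $\fm=(a_1,\dots,a_e)$ be the ideal of $b=f(x)$, and let $K$ be the Koszul complex of $a_1,\dots,a_e$ over $R$. It is a differential graded algebra in degrees $[-e,0]$, with an augmentation $K\to R/\fm=\bC$. For a bounded complex $M$ of $R$-modules put $T^j(M)=H^j_x(\sI_Z\otimes_RM)$. This is a cohomological functor because $\sI_Z$ is flat.

By Theorem~\ref{thm.inj}, there is a largest $i$ for which
\[
T^i(\bC)=H^i_x(\sI_{Z_b})\to H^i_x(\DB{X_b,Z_b})
\]
is not injective. Fix a class $\eta\neq0$ in its kernel.

\begin{lemma}\label{lem.lift}
The class $\eta$ lifts to a class $\tilde\eta\in T^i(K)$.
\end{lemma}

\begin{proof}
The cohomology of $K$ is $\fm$-torsion, so $H^0(K)=\varinjlim_l\Hom_{D(R)}(R/\fm^l,K)$. Thus the unit $R\to K$ factors through $A=R/\fm^l$ for some $l$. The composite $K\otimes A\to K\otimes K\to K$ is compatible with the maps to $\bC$. It is therefore enough to lift $\eta$ to $T^i(L)$, where $L=[A^e\to A]$ is the subcomplex of $K\otimes A$ in degrees $-1$ and $0$.

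The map $L\to[\fm A\to A]\simeq\bC$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
T^i(A)&\to&T^i(L)&\to&T^{i+1}(A^e)&\to&T^{i+1}(A)\\
\|&&\downarrow&&\downarrow&&\|\\
T^i(A)&\to&T^i(\bC)&\to&T^{i+1}(\fm A)&\to&T^{i+1}(A).
\end{array}
\]
It suffices to show that the third vertical map is surjective. By the maximality of $i$ we have $T^{i+1}(\bC)=H^{i+1}_x(\DB{X_b,Z_b})$. Hence $T^{i+1}(A)\to T^{i+1}(\bC)$ is surjective, by Theorem~\ref{thm.inj} for $(X_A,Z_A)$. By induction on length, $T^{i+1}(A)\otimes_AM\to T^{i+1}(M)$ is surjective for every finite $A$-module $M$. So $T^{i+1}$ preserves surjections of finite $A$-modules.
\end{proof}

We now show that high external powers of $\tilde\eta$ vanish in the $h$-topology. The exact complex $\sE$ below is borrowed from proofs of the Brian\c{c}on--Skoda theorem \cite{LT81}; see \cite{MMRS25} for that theorem on Du~Bois singularities.

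\begin{proof}[Proof of Theorem \ref{thm.nil}]
Let $p_j:X^{(r)}\to X$ be the projections. Using the multiplication of $K$, form
\[
\tilde\eta_r=p_1^*\tilde\eta\cup\dots\cup p_r^*\tilde\eta\ \in\ H^{ri}_{x_r}\big(\sI_{Z^{(r)}}\otimes_RK\big).
\]
The augmentation sends it to $\eta^{\boxtimes r}\in H^{ri}_{x_r}(\sI_{Z_b}^{\boxtimes r})$, which is nonzero by the K\"unneth formula. So $\tilde\eta_r\neq0$. We show that for $r\gg0$ its image in the $h$-cohomology group $H^{ri}_{x_r}(\sI^h_{Z^{(r)}}\otimes_RK)$ is zero. Since $K$ is a finite free complex, this shows that $\sI_{Z^{(r)}}\to\DB{X^{(r)},Z^{(r)}}$ is not a quasi-isomorphism at $x_r$.

For $N\geq1$ let $\sM_N\subseteq\sO_h$ be the subsheaf of sections $g$ with $g^N\in\fm\sO_h$. Its stalk at a valuation ring $V$ is an ideal, and any product of $N$ elements of this ideal lies in $\fm V$. The union of the $\sM_N$ is $\sI^h_{X_b}$. Let
\[
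\sF_N\subseteq\sI^h_Z\otimes_RK
\]
be the subcomplex that is everything in negative degrees and is $\sI^h_Z\cap\sM_N$ in degree zero. By \eqref{eq.hseq}, the quotient of $\sI^h_Z\otimes K$ by $\bigcup_N\sF_N$ computes $\DB{X_b,Z_b}$. By the choice of $\eta$, the image of $\tilde\eta$ in $H^i_x(\sI^h_Z\otimes K)$ therefore comes from $\bigcup_N\sF_N$. Every $h$-covering has a finite subcovering, so cohomology commutes with this union. Hence the class comes from $H^i_x(\sF_N)$ for some $N$.

It remains to show that for $r\geq(N+1)(e+1)$ the multiplication map
\begin{equation}\label{eq.mult}
p_1^*\sF_N\otimes_{\bC}\dots\otimes_{\bC}p_r^*\sF_N\to\sI^h_{Z^{(r)}}\otimes_RK
\end{equation}
factors through an exact complex. Let $\sE$ be the subcomplex of the target with terms
\[
\sE^{-q}=\fm^{e+1-q}\,\sI^h_{Z^{(r)}}\otimes_R\textstyle\bigwedge^qR^e,\qquad 0\leq q\leq e.
\]
We check on the stalk at $V$ that $\sE$ is exact and contains the image of \eqref{eq.mult}. Let $\fp_j\subseteq V$ be the stalk of $p_j^*\sI^h_Z$. The stalk of $\sI^h_{Z^{(r)}}$ is $\fp=\bigcap_j\fp_j$. It equals one of the $\fp_j$, since the ideals of $V$ are totally ordered.

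If $\fm V=0$, the stalk of $\sE$ is zero. Otherwise, say $\fm V=a_1V$. Dividing the term of degree $-q$ by $a_1^{e+1-q}$ identifies the stalk with the Koszul complex of $(1,a_2/a_1,\dots,a_e/a_1)$ on $\fp$. This complex is exact.

Finally, a nonzero product of $r$ homogeneous elements has at most $e$ factors of negative degree. Set these aside, together with one factor whose index satisfies $\fp_j=\fp$. At least $N(e+1)$ factors remain, and they lie in the stalk of $\sM_N$. So the product has coefficients in $\fm^{e+1}\fp$, and it lies in the stalk of $\sE$.
\end{proof}

\begin{corollary}\label{cor.DBpowers}
Let $f:(X,Z)\to B$ be a family with $X\setminus Z\to B$ surjective. The following are equivalent.
\begin{enumerate}
\item $B$ is Du~Bois and $f$ is a Du~Bois family.
\item $(X^{(r)},Z^{(r)})$ is Du~Bois for every $r\geq1$.
\item $(X^{(r)},Z^{(r)})$ is Du~Bois for infinitely many $r$.
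\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop.ascent} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Assume (c). By Theorem~\ref{thm.nil}, $f$ is a Du~Bois family, and hence so are its powers. Choose $r$ as in (c). By Proposition~\ref{prop.ascent}(b), the map $\sO_B\to\DB{B}$ becomes a quasi-isomorphism on $X^{(r)}\setminus Z^{(r)}$. This scheme is faithfully flat over $B$, so $B$ is Du~Bois.
\end{proof}

\section{A flatness theorem}

\subsection{Hodge subsheaves}

Let $X$ be an affine, generically reduced scheme of pure dimension $m$. We use algebraic mixed Hodge modules on $X$ with rational coefficients \cite{Sai88,Sai90}, realized as right $\mathscr D$-modules on an ambient affine space. Their use for studying logarithmic forms follows \cite{KeS21,Par23}.

For a dense smooth affine open set $j:U\hookrightarrow X$, put $M_U=j_*\bQ^H_U[m]$. This is a mixed Hodge module because $j$ is affine. It has no nonzero subobject with nowhere dense support, so $M_U\subseteq M_{U'}$ whenever $U'\subseteq U$. For a mixed Hodge module $N$ with $F_{-m-1}N=0$, put $S(N)=F_{-m}N$. We need two standard facts.
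\begin{itemize}
\item[(H1)] The functor $S$ is exact, because morphisms are strict for $F$. Every function that vanishes on the support of $N$ kills $S(N)$ \cite[Lemme 3.2.6]{Sai88}.
\item[(H2)] Let $\pi:Y\to X_{\red}$ be a projective resolution and $k:Y\setminus\Delta\hookrightarrow Y$ the complement of an snc divisor. Then $N=\mathcal H^0(\pi_*k_*\bQ^H[m])$ has $F_{-m-1}N=0$ and $S(N)=\pi_*\omega_Y(\Delta)$. This follows from the strictness of projective direct images and the description of $F$ in the normal crossing case \cite[2.14 and Section 3]{Sai90}.
\end{itemize}
In particular, $S(M_U)$ is the sheaf of logarithmic forms that are regular on $U$.

\begin{definition}
A sheaf of rational $m$-forms on $X$ is a \emph{Hodge subsheaf} if it equals $S(N)$ for some $U$ and some mixed Hodge submodule $N\subseteq M_U$.
\end{definition}

The sheaf $\pi_*\omega_Y(\Delta)$ of (H2) is a Hodge subsheaf. Indeed, for small $U$ adjunction gives a map $N\to M_U$ that is the identity over $U$, and we take its image.

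\begin{lemma}\label{lem.countable}
A coherent sheaf of logarithmic forms contains only countably many Hodge subsheaves.
\end{lemma}

\begin{proof}
The sheaf lies in some $S(M_{U_0})$. Suppose that it contains $S(N)$, where $N\subseteq M_U$ and, as we may assume, $U\subseteq U_0$. Then $S(N)=S(N\cap M_{U_0})$ by (H1). So it suffices to count the subobjects of $M_{U_0}$. They are determined by their underlying perverse sheaves over $\bQ$.

A perverse sheaf over $\bQ$ has countably many simple subobjects. Indeed, each is the image of a map from one of finitely many composition factors, and the spaces of such maps are finite-dimensional over $\bQ$. Every nonzero subobject contains a simple one. By induction on the length, there are countably many subobjects in all.
\end{proof}

\begin{lemma}\label{lem.residue}
Let $t$ be a non-zero-divisor on $X$ such that $H=(t=0)$ is generically reduced. Let $\sA$ be a coherent sheaf of rational $m$-forms such that $t^{-1}\sA$ consists of logarithmic forms, and let $\sW\subseteq\sA$ be a Hodge subsheaf. Then
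\begin{enumerate}
\item $t$ is a non-zero-divisor on $\sA/\sW$, and
\item $\Res_H(t^{-1}\sW)$ is a Hodge subsheaf on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $U\subseteq X\setminus H$ such that $t^{-1}\sA\subseteq S(M_U)$ and $\sW=S(N)$ with $N\subseteq M_U$. Let $i:H\hookrightarrow X$ be the inclusion, and define $N\subseteq N'\subseteq M_U$ by $N'/N=i_*\mathcal H^0i^!(M_U/N)$. The $\mathscr D$-module underlying $N'/N$ is the $t$-power torsion of $M_U/N$. Therefore
\[
S(N')=\{\sigma\in S(M_U)\mid t^l\sigma\in\sW\text{ for some }l\}.
\]
This contains $t^{-1}\sW$. On the other hand, $t$ kills $S(N'/N)$ by (H1). Hence $S(N')=t^{-1}\sW$. If $\sigma\in\sA$ and $t\sigma\in\sW$, then $t^{-1}\sigma\in S(N')$, and so $\sigma\in\sW$. This proves (a).

Choose a smooth affine open set $X^\circ\subseteq X$ containing the generic points of $H$, such that $U_H=H\cap X^\circ$ is smooth and $X^\circ\setminus H\subseteq U$. On $X^\circ$ there is the residue morphism $M_U|_{X^\circ}\to\bQ^H_{U_H}[m-1](-1)$. By adjunction it extends to a morphism $M_U\to i_*M_{U_H}(-1)$. On $F_{-m}$ this induces a map $S(M_U)\to S(M_{U_H})$. Up to a nonzero constant, that map is the Poincar\'e residue on $X^\circ$, and hence everywhere. Write the image of $N'$ as $i_*N''(-1)$ with $N''\subseteq M_{U_H}$. Then $S(N'')=\Res_H(t^{-1}\sW)$ by (H1).
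\end{proof}

\subsection{Flatness over a smooth base}

\begin{proposition}\label{prop.smooth}
Let $f:(X,Z)\to B$ be a Du~Bois family over a smooth variety. Assume that $f$ is affine, that its fibers have pure dimension $n$, and that $Z$ is nowhere dense in each fiber. Let $\mu:Y\to X_{\red}$ be a projective resolution and $\Delta$ an snc divisor with $\mu(\Delta)\subseteq Z$. Define $\sW\subseteq\omega_{X/B}(Z)$ by
\[
\sW\otimes_{\sO_B}\omega_B=\mu_*\omega_Y(\Delta).
\]
Then $\sQ=\omega_{X/B}(Z)/\sW$ is flat over $B$, and $\sW_b\subseteq\omega_{X_b}(Z_b)$ is a Hodge subsheaf for every closed point $b$.
\end{proposition}

\begin{proof}
Since $\sI_Z\sO_Y\subseteq\sO_Y(-\Delta)$, we have $\mu_*\omega_Y(\Delta)\subseteq\omega_X(Z)$. So $\sW$ is defined, by \eqref{eq.omega}.

Shrink $B$ to an affine neighborhood of $b$ with \'etale coordinates $t_1,\dots,t_d$ whose only common zero is $b$. Let $B_j=(t_1=\dots=t_j=0)$, and let $(X_j,Z_j)$ be the family over $B_j$. We trivialize each $\omega_{B_j}$ by the coordinates. By Proposition~\ref{prop.KK} and \eqref{eq.omega}, the sheaves $\sA_j=\omega_{X_j}(Z_j)$ satisfy $\sA_j=\sA_{j-1}/t_j\sA_{j-1}$. The quotient map is $\sigma\mapsto\pm\Res(\sigma/t_j)$, as one checks at the generic points of $X_j$.

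By Proposition~\ref{prop.ascent}(b) for $(B_{j-1},B_j)$, the ideal $t_j\sI_{Z_{j-1}}$ defines a Du~Bois pair on $X_{j-1}$. So $t_j^{-1}\sA_{j-1}$ consists of logarithmic forms, by Lemma~\ref{lem.log}.

Let $\sW_j$ be the image of $\sW$ in $\sA_j$. The sheaf $\sW_0=\mu_*\omega_Y(\Delta)$ is a Hodge subsheaf. By Lemma~\ref{lem.residue} and induction, each $\sW_j$ is a Hodge subsheaf, and $t_j$ is a non-zero-divisor on
\[
\sA_{j-1}/\sW_{j-1}=\sQ/(t_1,\dots,t_{j-1})\sQ.
\]
Hence $\sQ$ is flat along $X_b$, and $\sW_b=\sW_d$.
\end{proof}

\subsection{Descent to a normal base}

For the rest of this section, $f:(X,D)\to B$ is a Du~Bois family, $X$ and $B$ are normal varieties, and $D$ is a reduced divisor. By flatness the fibers of $X$ have pure dimension $n=\dim X-\dim B$, and those of $D$ have dimension at most $n-1$. The next lemma is a variant of \cite[Lemma 7.6]{KS16b}.

\begin{lemma}\label{lem.strata}
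Every stratum of $(X,D)$ dominates $B$.
\end{lemma}

\begin{proof}
Suppose that a stratum $\Gamma$ does not, and let $x\in\Gamma$ be a general closed point. Since $X$ is smooth at $x$ and $f$ is flat, $B$ is smooth at $f(x)$. The closure of $f(\Gamma)$ is also smooth there, so locally it lies in a smooth divisor $(t=0)$. By Proposition~\ref{prop.ascent}(b) and Lemma~\ref{lem.log}, the sections of $t^{-1}\omega_X(D)$ near $x$ are logarithmic. But a generator of $\omega_X(D)$ has a simple pole along the divisor obtained by blowing up $\Gamma$, and $t$ vanishes on that divisor. This is a contradiction.
\end{proof}

In particular, Definition~\ref{def.J} applies to $\fa\sO_X$ for every nonzero ideal $\fa\subseteq\sO_B$. Fix a nonzero rational top form $\tau$ on $B$, and put
\[
\sW=\{\sigma\in\omega_{X/B}(D)\mid\sigma\otimes\tau\in\sJ(\omega_X,D)\text{ along }X_{\gen}\},
\qquad \sQ=\omega_{X/B}(D)/\sW.
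\]
These coherent sheaves do not depend on $\tau$.

\begin{theorem}\label{thm.flat}
The sheaves $\sW$ and $\sQ$ are flat over $B$. For every nonzero ideal $\fa\subseteq\sO_B$ and every $c\geq0$ there is an equality of sheaves of rational forms
\[
\sJ\big(\omega_X,D,(\fa\sO_X)^c\big)=\sW\otimes_{\sO_B}\sJ(\omega_B,\fa^c).
\]
\end{theorem}

\begin{proof}
We may assume that $X$ and $B=\Spec R$ are affine. Let $\rho:B'\to B$ be a projective log resolution of $\fa$, with $\fa\sO_{B'}=\sO_{B'}(-F)$. Let $f':(X',D')\to B'$ be the base change and $p:X'\to X$ the projection. The scheme $X'$ is integral, since it is flat over $B'$ with generic fiber $X_{\gen}$.

Choose a projective thrifty resolution $\pi:Y\to X$, as in Lemma~\ref{lem.J} for $\fa\sO_X$, that factors through a map $\mu:Y\to X'$. To obtain it, principalize also the pullback of an ideal whose blow-up is $B'$. This is allowed by Lemma~\ref{lem.strata}. Put $g=f'\circ\mu$. Proposition~\ref{prop.smooth}, with $\Delta=D_Y$, gives an exact sequence
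\[
0\to\sW'\to p^*\omega_{X/B}(D)\to\sQ'\to0
\]
of sheaves flat over $B'$. On the generic fiber $\sW'$ agrees with $\sW$.

\medskip\noindent\emph{Step 1: $\sW'$ is constant along the fibers of $\rho$.}
Fix a closed point $b\in B$. The scheme $C=\rho^{-1}(b)_{\red}$ is connected because $B$ is normal. For each closed point $s\in C$, the fiber $\sW'_s$ is a Hodge subsheaf of $\omega_b:=\omega_{X_b}(D_b)$. By Lemmas~\ref{lem.log} and \ref{lem.countable}, only countably many subsheaves occur.

Let $\Spec A$ be a nonempty affine open subset of an irreducible component of $C$. As $\bC$ is uncountable, some subsheaf $W_0\subseteq\omega_b$ equals $\sW'_s$ for a dense set of $s\in\Spec A$. The submodules $\sW'\otimes A$ and $W_0\otimes_{\bC}A$ of $\omega_b\otimes_{\bC}A$ both have $A$-flat quotients. An element of either one has an image in the quotient by the other that vanishes on a dense set of fibers. By generic freeness this image is $A$-torsion, so it is zero. Hence the two submodules are equal.

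By connectedness, the same $W_0$ works on all of $C$. A flat module over a reduced noetherian ring embeds in the product of its restrictions to the components. So, writing $Q_0=\omega_b/W_0$, we get
\begin{equation}\label{eq.constant}
\sQ'|_{X_b\times C}=Q_0\otimes_{\bC}\sO_C
\end{equation}
as quotients of $\omega_b\otimes_{\bC}\sO_C$.

\medskip\noindent\emph{Step 2: $\sQ$ is flat and $p^*\sQ=\sQ'$.}
Put $Q=\Gamma(X,\sQ)$. As $\sQ'$ has no torsion over $B'$, the definition of $\sW$ gives $Q\subseteq\Gamma(X',\sQ')$. Let $\fm\subseteq R$ be the ideal of $b$. Choose sections $e_\lambda$ of $\omega_{X/B}(D)$ that lift a $\bC$-basis of $\Gamma(X_b,Q_0)$. We claim that they span $Q/\fm Q$.

Let $B'_l\subseteq B'$ be defined by $\fm^l$. The quasi-coherent sheaf $f'_*(\sQ'/\fm^l\sQ')$ is flat on $B'_l$. By \eqref{eq.constant}, the $e_\lambda$ form a basis of it modulo the nilradical. So they form a basis of it, and
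\[
\Gamma(X',\sQ'/\fm^l\sQ')=\bigoplus_\lambda\Gamma(B'_l,\sO_{B'_l})\,e_\lambda.
\]
For $q\in Q$, the coefficients of $e_\lambda$ for varying $l$ define an element of $\varprojlim_l\Gamma(B'_l,\sO_{B'_l})$. This limit is the completion of $R$ at $\fm$, by the theorem on formal functions and the equality $\rho_*\sO_{B'}=\sO_B$. So for each $l$, the element $q$ is congruent to a finite $R$-linear combination of the $e_\lambda$ modulo $Q\cap\Gamma(X',\fm^l\sQ')$.

As $p$ is proper, there is an $l_0$ such that $\Gamma(X',\fm^l\sQ')\subseteq\fm^{l-l_0}\Gamma(X',\sQ')$ for all $l\geq l_0$ \cite[III, 3.3.2]{EGA}. By the Artin--Rees lemma, $Q\cap\Gamma(X',\fm^l\sQ')\subseteq\fm Q$ for $l\gg0$. This proves the claim.

It follows that the surjection $\sQ_b\to\sQ'_s=Q_0$ is an isomorphism for each closed $s\in C$. So the surjection $p^*\sQ\to\sQ'$ is an isomorphism on every closed fiber. As $\sQ'$ is flat, it is an isomorphism.

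Every map from the spectrum of a discrete valuation ring to $B$ lifts to $B'$ after an extension of discrete valuation rings. Hence $\sQ$ becomes flat after every such base change. As $B$ is reduced, $\sQ$ is flat by the valuative criterion \cite[IV, 11.8.1]{EGA}. By Proposition~\ref{prop.KK}, $\sW$ is then flat too, and $p^*\sW=\sW'$.

\medskip\noindent\emph{Step 3: the formula.}
Work locally on $B'$, and let $t$ be an equation of $F_{\red}$. The snc pair $(B',F_{\red})$ is Du~Bois, so $t\sI_{D'}$ defines a Du~Bois pair on $X'$. By Lemma~\ref{lem.log}, $\sigma/t$ is logarithmic for every section $\sigma$ of $\mu_*\omega_Y(D_Y)\subseteq\omega_{X'}(D')$. For each component $E$ of $g^*F$ we have $\ord_Eg^*\{cF\}<\ord_Et$, and therefore
\[
\ord_E\sigma\ \geq\ \ord_Et-1\ \geq\ \lfloor\ord_Eg^*\{cF\}\rfloor.
\]
Thus $\mu_*\omega_Y(D_Y-\lfloor g^*\{cF\}\rfloor)=\mu_*\omega_Y(D_Y)$. The projection formula and Step~2 now give
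\[
\mu_*\omega_Y(D_Y-\lfloor c\,g^*F\rfloor)=p^*\sW\otimes_{\sO_{B'}}\omega_{B'}(-\lfloor cF\rfloor).
\]
Apply $p_*$. Since $\sW$ is flat over $B$, the right side becomes $\sW\otimes_{\sO_B}\rho_*\omega_{B'}(-\lfloor cF\rfloor)$. We conclude by Lemma~\ref{lem.J}(a).
\end{proof}

\section{Inversion of adjunction and its converse}

We first locate the non-rational points of a Du~Bois family.

\begin{theorem}\label{thm.locus}
Let $f:(X,D)\to B$ be a Du~Bois family, where $X$ and $B$ are normal varieties and $D$ is a reduced divisor. There is a coherent sheaf $\sN$ on $X$, flat over $B$, such that
\[
\nrat(X,D)=f^{-1}\big(\nrat(B)\big)\cup\Supp\sN
\quad\text{and}\quad
\Supp\sN=\overline{\nrat(X,D)\cap X_{\gen}}.
\]
\end{theorem}

\begin{proof}
Put $\sN=\sQ\oplus\bigoplus_{j\neq-n}h^j(\sK_f)$. It is flat by Proposition~\ref{prop.KK} and Theorem~\ref{thm.flat}. We check the first equality at a closed point $x$ over $b$, using Lemma~\ref{lem.J}(b).

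By flatness, $\sO_X(-D)$ is Cohen--Macaulay at $x$ if and only if $B$ is Cohen--Macaulay at $b$ and $\sI_{D_b}$ is Cohen--Macaulay at $x$. By Proposition~\ref{prop.KK} and Nakayama's lemma, the last condition says that $h^j(\sK_f)_x=0$ for $j\neq-n$.

Suppose that these conditions hold. Near $x$, Theorem~\ref{thm.flat} and \eqref{eq.omega} give an exact sequence
\[
0\to\sW\otimes_{\sO_B}\big(\omega_B/\sJ(\omega_B)\big)\to\omega_X(D)/\sJ(\omega_X,D)\to\sQ\otimes_{\sO_B}\omega_B\to0.
\]
The sheaf $\sW$ has support $X$, so $\sW_x$ is faithfully flat over $\sO_{B,b}$. The same is true of $\sQ_x$ if it is nonzero. Hence the middle term vanishes at $x$ if and only if $\sJ(\omega_B)=\omega_B$ at $b$ and $\sQ_x=0$. This proves the first equality.

It follows that $\nrat(X,D)$ and $\Supp\sN$ agree on $X_{\gen}$. All associated points of the flat sheaf $\sN$ lie in $X_{\gen}$, which gives the second equality.
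\end{proof}

\begin{remark}
By Proposition~\ref{prop.ascent}(a), the theorem applies near any closed point at which the fiber is Du~Bois. By Serre's criterion, $X$ is automatically normal if $B$ and $X_{\gen}$ are normal and the fibers are reduced. So \cite[Theorem 7.1]{KS16b} is contained in the case where $B$ is smooth and $\nrat(X,D)$ misses $X_{\gen}$.
\end{remark}

\begin{theorem}\label{thm.main}
Let $f:(X,D)\to B$ be a surjective family, where $X$ and $B$ are normal varieties and $D$ is a reduced divisor. The following are equivalent.
\begin{enumerate}
\item $B$ has rational singularities, $(X,D)$ is rational along $X_{\gen}$, and $f$ is a Du~Bois family.
\item $(X^{(r)},D^{(r)})$ is a rational pair for every $r\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). Rational pairs are Du~Bois, so $f$ is a Du~Bois family by Theorem~\ref{thm.nil}. Since $(X,D)$ is rational and $f$ is surjective, Theorem~\ref{thm.locus} gives (a).

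Assume (a). We first check that $X^{(r)}$ is normal, according to the image $\beta\in B$ of a point. Over the generic point, it is a product of normal schemes over a field of characteristic zero. If $\beta$ has codimension one, then $X_\beta$ is $S_1$ because $X$ is $S_2$. It is also generically reduced, because the closed fibers are reduced away from $D$, which makes $f$ smooth on a dense open subset of every fiber. So $X_\beta$ and its powers are reduced, and Serre's conditions hold at the points over $\beta$. If $\beta$ has codimension at least two, then the points over $\beta$ have depth at least two by flatness. Thus $X^{(r)}$ is normal.

The subscheme $D^{(r)}$ is flat over $B$, so its associated points lie in the generic fiber. There its ideal is the intersection of the radical ideals $p_j^*\sI_D$. Hence $D^{(r)}$ is a reduced divisor.

Next let $Y\to X$ be a thrifty resolution. Over a dense open subset of $B$, the map $Y^{(r)}\to X^{(r)}$ is a resolution, $D_Y^{(r)}$ is snc, and (T1) holds. By the K\"unneth formula over the function field of $B$, along the generic fiber $\sI_{D^{(r)}}$ is Cohen--Macaulay and $\omega_{Y^{(r)}}(D_Y^{(r)})$ pushes forward onto $\omega_{X^{(r)}}(D^{(r)})$. By Lemma~\ref{lem.J}, $(X^{(r)},D^{(r)})$ is rational along its generic fiber. It is a Du~Bois family by Proposition~\ref{prop.ascent}(c). Applying Theorem~\ref{thm.locus} to each connected component gives (b).
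\end{proof}

It remains to remove the flatness hypothesis when $D=0$. Testing flatness on tensor powers goes back to Auslander \cite{Aus61}; for morphisms to a smooth base see \cite{GaK00,AI13}. We need a version over a normal base.

\begin{lemma}\label{lem.autoflat}
Let $f:X\to B$ be a dominant morphism of normal varieties. If $X^{(r)}$ is normal for every $r$, then $f$ is flat.
\end{lemma}

\begin{proof}
Fix a closed point $x$ over $b$, and put $d=\dim B$ and $n=\dim X-d$. Let $(R,\fm)$ and $S_r$ be the completed local rings of $B$ at $b$ and of $X^{(r)}$ at $x_r$. They are domains, by normality.

The unique component of $X^{(r)}$ through $x_r$ contains the diagonal. So it dominates $B$ and has dimension $d+rn$. Hence $r\dim_xX_b\leq d+rn$ for all $r$, which gives $\dim_xX_b\leq n$. It follows that $R\to S_1$ is injective, since otherwise $\dim S_1\leq d-1+n$. Restricting to the diagonal shows that each $R\to S_r$ is injective.

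Choose elements $e_\lambda\in S_1$, tending to zero, whose images form a topological basis of $S_1/\fm S_1$ over $\bC$. By successive approximation, the map
\[
\textstyle\prod_\lambda R\to S_1,\qquad(a_\lambda)\mapsto\sum_\lambda a_\lambda e_\lambda,
\]
is surjective. A product of copies of a noetherian ring is flat over it, so it suffices to prove that this map is injective.

Suppose that $\sum a_\lambda e_\lambda=0$ is a nontrivial relation. After renumbering, the ideal generated by the $a_\lambda$ is generated by $a_1,\dots,a_r$, with $a_1\neq0$. For $\lambda>r$ write $a_\lambda=\sum_{i\leq r}c_{\lambda i}a_i$, and put $s_i=e_i+\sum_{\lambda>r}c_{\lambda i}e_\lambda$. Then $\sum_{i\leq r}a_is_i=0$, and $s_1,\dots,s_r$ are linearly independent over $\bC$ modulo $\fm S_1$. By Cramer's rule, $a_1$ kills
\[
\delta=\det(p_j^*s_i)_{i,j}\in S_r.
\]
Modulo $\fm$, the element $\delta$ is the antisymmetrization of $s_1\otimes\dots\otimes s_r$, so it is nonzero. This is impossible in the domain $S_r$.
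\end{proof}

Combining the lemma with the case $D=0$ of Theorem~\ref{thm.main}, we obtain:

\begin{corollary}\label{cor.main}
Let $f:X\to B$ be a surjective morphism of normal varieties. Then $X^{(r)}$ has rational singularities for every $r\geq1$ if and only if $f$ is flat, $B$ and $X_{\gen}$ have rational singularities, and every closed fiber is Du~Bois.\qed
\end{corollary}

The next two examples show that the normality of $B$ is needed here, and that no fixed number of powers works in all dimensions.

\begin{example}
Let $B$ be an irreducible curve with one node. Let $X$ be its normalization with one of the two points over the node removed. Then $X\to B$ is a surjective monomorphism, so $X^{(r)}=X$ is smooth for all $r$. But $X\to B$ is not flat.
\end{example}

\begin{example}\label{ex.Fermat}
For $k\geq2$ let $f=y_1^{k+1}+\dots+y_k^{k+1}:X=\bA^k\to\bA^1$. The fiber over $0$ is not Du~Bois. The scheme $X^{(r)}\subseteq\bA^{rk}$ is a complete intersection cone with $a$-invariant $(r-1)(k+1)-rk=r-k-1$. At each point other than the vertex, one of the projections $X^{(r)}\to X^{(r-1)}$ is smooth. A normal Cohen--Macaulay cone with rational singularities away from the vertex is rational exactly when its $a$-invariant is negative \cite{Fle81,Wat83}. By induction, $X^{(r)}$ has rational singularities if and only if $r\leq k$.
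\end{example}

The bound on $r$ in the proof of Theorem~\ref{thm.nil} depends on the family. We do not know whether it can be made uniform.

\begin{question}\label{q.bound}
Is there an integer $r_0$, depending only on $\dim X$, such that in Theorem~\ref{thm.main}(b) it suffices to test $r\leq r_0$?
\end{question}

\end{document}
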